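\documentclass{amsart}
\usepackage[a4paper, total={7in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of a conjecture of Watanabe--Yoshida via a cyclic grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe and Yoshida conjectured that the $n$-dimensional quadric singularity has Hilbert--Kunz multiplicity at least $1+E_n/n!$, where $E_n$ is the Euler number. Meng proved this, and Kahane gave a second proof through Ehrhart theory. We give a one-page proof that never computes the multiplicity. A quadratic form $f$ satisfies $f^q=0$ modulo the $q$-th powers of the variables, so its colength is at least the number of monomials in two consecutive degrees \emph{modulo $2q$}. A reflection expresses this number through the order polynomial of the zigzag poset, and only the leading coefficient of that polynomial is needed.
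\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, and let $f$ be a nonzero quadratic form in $x_0,\dots,x_n$ over a field $K$ of characteristic $p>0$. We study the colengths
\[
\ell_f(q):=\dim_K K[x_0,\dots,x_n]/(f,x_0^q,\dots,x_n^q),\qquad q=p^e .
\]
The limit of $\ell_f(q)/q^n$ is the \emph{Hilbert--Kunz multiplicity} of $K[[x_0,\dots,x_n]]/(f)$. The basic example is
\[
\mathcal A_{p,n}:=\mathbb F_p[[x_0,\dots,x_n]]/(x_0^2+\cdots+x_n^2).
\]
Gessel and Monsky \cite{GM} showed that $e_{HK}(\mathcal A_{p,n})$ tends to $1+E_n/n!$ as $p\to\infty$, where $E_n$ counts the linear extensions of the zigzag poset $Z_n$. Watanabe and Yoshida predicted that this limit is a lower bound.

\begin{conjecture}[\cite{WY}]\label{conj:WY}
For every prime $p$ and every $n\ge1$,
\[
e_{HK}(\mathcal A_{p,n})\ge 1+\frac{E_n}{n!}.
\]
\end{conjecture}

Trivedi \cite{Tri} proved the case $p>n-1$ using vector bundles on quadrics. Meng \cite{Meng1} proved the full statement using integral formulas that come from the representation ring of Han and Monsky \cite{HM}. From the same ring, Pak, Shapiro, Smirnov and Yoshida \cite{PSSY} derived an exact formula for $e_{HK}(\mathcal A_{p,n})$ in terms of Ehrhart polynomials. Kahane \cite{Kah} deduced the conjecture from their formula. He determined all coefficients of the shifted order polynomial $\Omega(Z_n;t-1/2)$, estimated this polynomial for $n\ge8$, and treated the other dimensions by computer. The conjecture also follows from the Gessel--Monsky limit and the fact that $e_{HK}(\mathcal A_{p,n})$ decreases with $p$. That fact was proved by Meng \cite{Meng2} and again, building on work of Cox-Steib and Redner, in the appendix of \cite{PSSY}. Both proofs start from an exact formula for the multiplicity.

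In this paper we bound each colength $\ell_f(q)$ directly.

\begin{theorem}\label{thm:length}
Let $p$ be odd. For every nonzero quadratic form $f$ in $n+1$ variables and every $q=p^e$ with $e\ge1$,
\[
\ell_f(q)\ge q^n+2^n\,\Omega\Bigl(Z_n;\frac{q-1}{2}\Bigr).
\]
\end{theorem}

Since $q$ can be taken arbitrarily large for a fixed $p$, the lower coefficients of $\Omega(Z_n;t)$ play no role, and we obtain the following.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:WY} holds.
\end{theorem}

The proof is self-contained. It uses no representation ring, no formula for the multiplicity, no estimate of lower-order terms and no separate treatment of small dimensions.

The closest earlier argument is that of Buchweitz and Chen \cite[\S2]{BC}, who bound $\ell_f(q)$ below by the number of monomials in the two middle degrees of $K[x_0,\dots,x_n]/(x_0^q,\dots,x_n^q)$. The resulting bound on the multiplicity, which they credit to Monsky, tends to $0$ as $n$ grows. We add the relation $f^q=0$, which allows degrees to be read modulo $2q$. Periodic counts of this kind appear in \cite[Thm.~2.20]{HM}, where they give exact colengths for exponents at most $p$, and they are the starting point of \cite{GM}. Likewise, the right-hand side of Theorem~\ref{thm:length} appears in \cite[\S3]{PSSY} as the exact colength of $x_0^2+\cdots+x_n^2$ when $q=p$. What is new, to our knowledge, is that the periodic count is a lower bound for \emph{every} power of $p$, for an elementary reason.

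\section*{Outline}

Section~\ref{sec:back} fixes notation. In Section~\ref{sec:bound} we bound $\ell_f(q)$ by a number of monomials. In Section~\ref{sec:count} we compute that number and prove Theorems~\ref{thm:length} and~\ref{thm:main}. Section~\ref{sec:final} is not needed for these theorems. It contains a short proof of Kahane's coefficient formula and an extension to forms of any degree.

\section{Notation and background}\label{sec:back}

\subsection{Hilbert--Kunz multiplicity}
We write $[a,b]$ for the set of integers from $a$ to $b$.

\begin{definition}[Monsky \cite{Mon}]
For a Noetherian local ring $(A,\mathfrak m)$ of characteristic $p$, let $\mathfrak m^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\mathfrak m$. Then
\[
e_{HK}(A):=\lim_{q=p^e\to\infty}\frac{\operatorname{length}(A/\mathfrak m^{[q]})}{q^{\dim A}}.
\]
\end{definition}

The ring $A=K[[x_0,\dots,x_n]]/(f)$ has dimension $n$, and $A/\mathfrak m^{[q]}$ has length $\ell_f(q)$.

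\subsection{Zigzag posets and Euler numbers}

\begin{definition}
The \emph{zigzag poset} $Z_n$ is given by $z_1>z_2<z_3>\cdots$ on $n$ elements. Its \emph{order polynomial} $\Omega(Z_n;m)$ counts the weakly order-preserving maps $Z_n\to[1,m]$. The \emph{Euler number} $E_n$ is the number of linear extensions of $Z_n$.
\end{definition}

Exactly $E_n\binom mn$ of these maps are injective, and $O(m^{n-1})$ are not. Hence
\begin{equation}\label{eq:lead}
\lim_{m\to\infty}\frac{\Omega(Z_n;m)}{m^n}=\frac{E_n}{n!}.
\end{equation}

Fix $m\ge1$. For $s\in[0,m]$, let $F_n(s)$ count the sequences $(u_0,u_1,\dots,u_n)$ of nonnegative integers with $u_0=s$ and $u_{i-1}+u_i\le m-1$ for $1\le i\le n$. Sorting by $u_1$ gives
\begin{equation}\label{eq:F}
F_0(s)=1,\qquad F_n(s)=\sum_{u=0}^{m-1-s}F_{n-1}(u)\quad(n\ge1).
\end{equation}
Send $z_i$ to $m-u_i$ for odd $i$, and to $u_i+1$ for even $i$. This identifies the sequences having $u_0=0$ with the order-preserving maps $Z_n\to[1,m]$, so
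\begin{equation}\label{eq:FOmega}
F_n(0)=\Omega(Z_n;m).
\end{equation}

\section{The cyclic lower bound}\label{sec:bound}

The following lemma contains all the algebra that we need.

\begin{lemma}\label{lem:cyclic}
Let $q$ be a power of $p$ and let $r\in\mathbb Z$. Then $\ell_f(q)$ is at least the number of monomials $x_0^{c_0}\cdots x_n^{c_n}$, with all $c_i\in[0,q-1]$, whose degree is congruent to $r$ or $r+1$ modulo $2q$.
\end{lemma}

\begin{proof}
Let $M=K[x_0,\dots,x_n]/(x_0^q,\dots,x_n^q)$, and let $M'$ be the sum of its graded pieces of degree congruent to $r$ or $r+1$ modulo $2q$. The monomials in the statement form a basis of $M'$.

Put $\ell=\ell_f(q)=\dim_K M/fM$. Choose monomials $b_1,\dots,b_\ell\in M$ whose classes form a basis of $M/fM$, and let $V$ be their span. Iterating $M=V+fM$ gives
\[
M=V+fV+\cdots+f^{q-1}V+f^qM .
\]
Since taking $q$-th powers is additive, $f^q=0$ in $M$. So $M$ is spanned by the homogeneous elements $f^ib_j$ with $0\le i<q$ and $1\le j\le\ell$.

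For fixed $j$, the $q$ degrees $\deg b_j+2i$ run once through the residues modulo $2q$ that have the parity of $\deg b_j$. Exactly one of them is therefore congruent to $r$ or $r+1$. Thus $M'$ is spanned by $\ell$ elements.
\end{proof}

\begin{example}
For $q=3$ and $n=4$, the graded pieces of $M$ have dimensions
\[
1,\ 5,\ 15,\ 30,\ 45,\ 51,\ 45,\ 30,\ 15,\ 5,\ 1 .
\]
The degrees $5$ and $6$ alone give the bound $51+45=96$ of \cite{BC}. Modulo $6$, the degree $0$ also counts, and we get $97=3^4+2^4$.
\end{example}

\section{The counting formula}\label{sec:count}

Let $q=2m+1$ with $m\ge1$. For $n\ge0$ and $s\in\mathbb Z$, define
\[
h_n(s):=\#\bigl\{(a_0,\dots,a_n)\in[-m,m]^{n+1}\ :\ a_0+\cdots+a_n\equiv s\text{ or }s+1\pmod{2q}\bigr\}.
\]

\begin{proposition}\label{prop:count}
For $n\ge0$ and $s\in[0,m-1]$, we have $h_n(s)=q^n+2^nF_n(s)$.
\end{proposition}

\begin{proof}
Put $g_n(s)=h_n(s)-q^n$ for $s\in\mathbb Z$. Negating all the $a_i$ shows that
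\begin{equation}\label{eq:even}
g_n(-1-s)=g_n(s).
\end{equation}
For each $(a_1,\dots,a_n)$, exactly two values of $a_0$ make the sum congruent to $s$ or $s+1$ modulo $q$. So $h_n(s)+h_n(s+q)=2q^n$, that is, $g_n(s+q)=-g_n(s)$. Together with \eqref{eq:even}, this gives
\begin{equation}\label{eq:odd}
g_n(2m-s)=-g_n(s).
\end{equation}

Now let $s\in[0,m-1]$. Then $g_0(s)=2-1=1$. For $n\ge1$, sorting by the $q$ values of $a_n$ gives
\[
g_n(s)=\sum_{u=s-m}^{s+m}g_{n-1}(u).
\]
The terms with $u\in[m-s,m+s]$ sum to zero by \eqref{eq:odd}. The remaining range $[s-m,m-1-s]$ is symmetric under $u\mapsto-1-u$, so \eqref{eq:even} yields
\[
g_n(s)=2\sum_{u=0}^{m-1-s}g_{n-1}(u).
\]
Comparing with \eqref{eq:F}, we get $g_n(s)=2^nF_n(s)$ by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Apply Lemma~\ref{lem:cyclic} with $r=(n+1)m$, and write the exponents as $c_i=m+a_i$. This gives $\ell_f(q)\ge h_n(0)$. By Proposition~\ref{prop:count} and \eqref{eq:FOmega}, $h_n(0)=q^n+2^n\Omega(Z_n;m)$.
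\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=x_0^2+\cdots+x_n^2$. For odd $p$, Theorem~\ref{thm:length} and \eqref{eq:lead} give
\[
e_{HK}(\mathcal A_{p,n})=\lim_{q\to\infty}\frac{\ell_f(q)}{q^n}\ \ge\ 1+\lim_{m\to\infty}\frac{2^n\,\Omega(Z_n;m)}{(2m+1)^n}=1+\frac{E_n}{n!}.
\]
For $p=2$, the form $f$ is the square of a linear form. Then $\ell_f(q)=2q^n$ for $q\ge2$, and $e_{HK}(\mathcal A_{2,n})=2\ge1+E_n/n!$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The shifted order polynomial}
The recurrence \eqref{eq:F} also gives a quick proof of the weighted-sum and Hadamard product formulas of \cite{Kah}. Closely related trigonometric expressions were found by Xin and Zhong \cite{XZ} and by Meng \cite{Meng2}. We use Andr\'e's formula $\sum_kE_kx^k/k!=\sec x+\tan x$ (see \cite{Sta}), and we put $U=2\arcsin(z/2)$ and $R=\sqrt{1-z^2/4}$.

\begin{proposition}[cf.\ \cite{Kah}]\label{prop:gf}
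As power series in $z$,
\[
\sum_{n\ge0}\Omega(Z_n;t-1/2)\,z^n=R\,\bigl(\sec(tU)+\tan(tU)\bigr)-\frac z2 .
\]
In particular, $[t^k]\,\Omega(Z_n;t-1/2)=\frac{E_k}{k!}\,[z^n]\,RU^k$ for all $n\ge2$ and $k\ge0$.
\end{proposition}

\begin{proof}
The coefficient of $z^n$ on each side is a polynomial in $t$, so we may take $t=m+1/2$ with $m$ a positive integer. By \eqref{eq:F}, the series $\Phi_s=\sum_nF_n(s)z^n$ are the unique solution of
\[
\Phi_m=1,\qquad \Phi_s-\Phi_{s+1}=z\,\Phi_{m-1-s}\quad(0\le s<m).
\]
Put $\theta=U/2$, so that $z=2\sin\theta$ and $R=\cos\theta$. The sum-to-product identities show that
\[
\Phi_s=\frac{\cos((2s+1)\theta)+\sin((2m-2s)\theta)}{\cos((2m+1)\theta)}
\]
solves this system. Since $(2m+1)\theta=tU$, we get
\[
\Phi_0=\frac{\cos\theta+\sin(tU-\theta)}{\cos(tU)}=\cos\theta\,\bigl(\sec(tU)+\tan(tU)\bigr)-\sin\theta .
\]
The claim follows from \eqref{eq:FOmega}.
\end{proof}

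Apart from the term $-z/2$, the right-hand side is the Hadamard product in $t$ of $\sec t+\tan t$ with $R/(1-tU)$. For $k\ge1$, we can also write $RU^k$ as a product of $k$ odd series that alternate $RU,\ U/R,\ RU,\dots$, with the last factor replaced by $U$ when $k$ is even. Extracting $[z^n]$ then gives Kahane's weighted sum over the decompositions of $Z_n$ into $k$ intervals of odd size. Our normalization, with no factor $n!$, is the one in his worked example of $\Omega(Z_6;t-1/2)$.

\subsection{Forms of any degree}

\begin{proposition}\label{prop:degree}
Let $f$ be a nonzero form of degree $d\ge1$ in $n+1\ge2$ variables over a field $K$ of any characteristic $p>0$. Then, reading the term $k=0$ as $1$,
\[
e_{HK}\bigl(K[[x_0,\dots,x_n]]/(f)\bigr)\ge\sum_{k\in\mathbb Z}\Bigl(\frac{\sin(\pi k/d)}{\pi k/d}\Bigr)^{n+1}.
\]
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:cyclic} works with $dq$ in place of $2q$, and with any set $W$ of $d$ consecutive integers in place of $\{r,r+1\}$. Choose $W$ within distance $d$ of $\gamma=(n+1)(q-1)/2$. Counting the monomials with $dq$-th roots of unity gives
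\[
\frac{\ell_f(q)}{q^n}\ge\sum_{-dq/2<k\le dq/2}\Bigl(\frac1d\sum_{w\in W}e^{2\pi ik(\gamma-w)/(dq)}\Bigr)\Bigl(\frac{\sin(\pi k/d)}{q\sin(\pi k/(dq))}\Bigr)^{n+1}.
\]
The first factor has modulus at most $1$, and it tends to $1$ for each fixed $k$. For $k\ne0$, the second has modulus at most $(d/(2|k|))^{n+1}$. Dominated convergence finishes the proof.
\end{proof}

Monsky's bound in \cite[\S2]{BC} is the integral of the same function over $k\in\mathbb R$. For $d=2$, the sum equals $1+E_n/n!$ by the classical expansion
\[
\frac{E_n}{n!}=2\Bigl(\frac2\pi\Bigr)^{n+1}\sum_{j\ge0}\frac{(-1)^{j(n+1)}}{(2j+1)^{n+1}}
\]
(see \cite{Sta}). So the bound of Theorem~\ref{thm:main} holds for all quadrics in characteristic $2$ as well.

\subsection{Related inequalities}
Our argument bypasses, and does not reprove, Kahane's intermediate inequality $\Omega(Z_n;t-1/2)\ge t^nE_n/n!$ for $n\ge8$ and $t\ge3/2$. Nor does it give Meng's refinements of Conjecture~\ref{conj:WY}, namely strictness for $n\ge4$ \cite{Meng1} and monotonicity in $p$ \cite{Meng2}.

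\end{document}
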